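\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Exc}{Exc}

\title{How Often Quadratic Twists Generate the Mordell--Weil Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

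\begin{document}

\begin{abstract}
For a squarefree integer $D\neq1$, Paterson showed that the proportion of elliptic curves $E/\QQ$ for which $E(\QQ)$ and $E_D(\QQ)$ fail to generate $E(\QQ(\sqrt D))$ is $O((23/24)^{\omega(D)})$. We show that the optimal base is $5/8$. We determine the order of magnitude of this proportion for typical $D$ and on average over $D$, and we show that it is positive for every $D$. The lower bounds are proved for $2$-Selmer groups, and are transferred to rational points by the recent $2$-converse theorem.

We also give an asymptotic formula, valid for all $D$ as $\omega(D)\to\infty$, for the probability that the $2$-Selmer groups of $E$ and $E_D$ meet nontrivially.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $D\neq1$ be a squarefree integer and put $K=\QQ(\sqrt D)$. An elliptic curve $E:y^2=x^3+Ax+B$ over $\QQ$ becomes isomorphic over $K$ to its twist $E_D:Dy^2=x^3+Ax+B$, by the map $\varphi_D:E_D\to E$, $(x,y)\mapsto(x,y\sqrt D)$. The subgroups $E(\QQ)$ and $\varphi_D(E_D(\QQ))$ are the two eigenspaces for conjugation on $E(K)$.

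\subsection{Mordell--Weil Groups}
Paterson \cite{Pat} asked how often $E(K)$ is the direct sum of these eigenspaces, that is, how often
\[\eta_{E,D}:E_D(\QQ)\times E(\QQ)\to E(K),\qquad (P,Q)\mapsto\varphi_D(P)+Q\]
is an isomorphism. Let $\cE$ be the set of elliptic curves $y^2=x^3+Ax+B$ with $A,B\in\ZZ$ such that no prime satisfies both $p^4\mid A$ and $p^6\mid B$. For $\cF\subseteq\cE$, let $\cF(X)$ consist of the curves in $\cF$ of height $\max\{4|A|^3,27B^2\}\le X$. Put
\[\rho_X(D)=\frac{\#\{E\in\cE(X):\eta_{E,D}\text{ is not an isomorphism}\}}{\#\cE(X)},\qquad \overline\rho(D)=\limsup_{X\to\infty}\rho_X(D).\]
The main result of \cite{Pat} is that $\overline\rho(D)\ll(23/24)^{\omega(D)}$. No lower bound for $\overline\rho(D)$ is given there.

\begin{ques}\label{ques}
What is the true order of magnitude of $\rho_X(D)$?
\end{ques}

We begin with bounds which hold for all $D$. Write
\[\Lambda(D)=\Big(\frac58\Big)^{\omega(D)}\prod_{p\mid D}\Big(1+\frac3{5p}\Big).\]
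The product over $p$ is bounded on average, and is always $O((\log(\omega(D)+2))^{3/5})$.

\begin{theorem}\label{thm:all}
For every squarefree $D\ne1$,
\[\frac{3^{-\omega(D)}}{(\omega(D)+1)^6}\ll\liminf_{X\to\infty}\rho_X(D)\le\overline\rho(D)\ll\Lambda(D).\]
\end{theorem}

Our main result is that the upper bound is sharp.

\begin{theorem}\label{thm:main}
Let $D$ range over squarefree integers other than $1$, and let $Y\geq2$.
\begin{enumerate}
\item For every $\epsilon>0$ there is a constant $C=C(\epsilon)$ with the following property. If $X$ is large enough in terms of $\epsilon$ and $Y$, then all but at most $\epsilon Y$ of the $D$ with $|D|\le Y$ satisfy
\[C^{-1}\Big(\frac58\Big)^{\omega(D)}\le\rho_X(D)\le C\Big(\frac58\Big)^{\omega(D)}.\]
The same holds with $\overline\rho(D)$ in place of $\rho_X(D)$.
\item If $X$ is large enough in terms of $Y$, then
\[\sum_{|D|\le Y}\rho_X(D)\asymp\frac{Y}{(\log Y)^{3/8}}.\]
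\item For each $k\ge1$, we have $\overline\rho(D)\asymp(5/8)^k$ for $100\%$ of the $D$ with $\omega(D)=k$, ordered by $|D|$. The implied constants do not depend on $k$.
\end{enumerate}
\end{theorem}

In particular $\overline\rho(D)=(\log|D|)^{-\log(8/5)+o(1)}$ for almost all $D$. Here $\log(8/5)=0.470\ldots$, whereas the bound stated in \cite{Pat} has exponent $\log(24/23)=0.042\ldots$.

\begin{rem}
The lower bounds above use the $2$-converse theorem (Theorem \ref{thm:converse}), which we quote from a recent unrefereed preprint \cite{OA}. It is used only in Corollary \ref{cor:sandwich}, where finiteness of Tate--Shafarevich groups would serve equally well. The upper bounds, and all the results of the next subsection, are independent of it.
\end{rem}

\begin{rem}
We expect that $\liminf_X\rho_X(D)\gg\Lambda(D)$ for \emph{every} $D$, but we do not prove this. Our method leaves a set of exceptional $D$, and this set may depend on $X$.
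\end{rem}

\subsection{Intersections of Selmer Groups}
Since $\varphi_D$ identifies $E_D[2]$ with $E[2]$, we may regard both $\Sel_2(E)$ and $\Sel_2(E_D)$ as subgroups of $H^1(\QQ,E[2])$. Let $\tau_X(D)$ be the proportion of $E\in\cE(X)$ for which their intersection is nonzero. Paterson computed the average number $\mu(D)$ of nonzero elements in the intersection as a product of local densities, and deduced that $\mu(D)^2\ll\liminf\tau_X(D)\le\limsup\tau_X(D)\le\mu(D)$. We close this gap, with no exceptional $D$.

\begin{theorem}\label{thm:tau}
For every squarefree $D\neq1$ we have $\mu(D)\asymp\Lambda(D)$ and
\[\mu(D)\Big(1-O\big((4/5)^{\omega(D)}\big)\Big)\le\liminf_{X\to\infty}\tau_X(D)\le\limsup_{X\to\infty}\tau_X(D)\le\mu(D).\]
Moreover both the lower and the upper limit are $\asymp\Lambda(D)$.
\end{theorem}

A common Selmer class need not come from rational points, so Question \ref{ques} requires more. Let $\sigma_X(D)$ be the proportion of $E\in\cE(X)$ such that
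\[E(\QQ)[2]=0\qquad\text{and}\qquad\Sel_2(E)=\Sel_2(E_D)\cong\ZZ/2\ZZ.\]

\begin{theorem}\label{thm:sigma}
Theorems \ref{thm:all} and \ref{thm:main} hold with $\sigma$ in place of $\rho$.
\end{theorem}

\subsection{Method and Earlier Work}
The upper bound $\Lambda(D)$ needs nothing beyond Paterson's formula for $\mu(D)$. The closed form for the ramified local factor in \cite[\S6]{Pat} tends to $23/24$, but it does not agree with the densities tabulated in the same section, which lead to $5/8$. We recompute the factor in Lemma \ref{lem:mu}. The asymptotic in Theorem \ref{thm:tau} then comes from a second moment bound of Bhargava--Shankar--Swaminathan \cite{BSS1,BSS2}.

Most of our work goes into the lower bounds in Theorem \ref{thm:sigma}. We start with a positive proportion of curves having $\Sel_2(E)=\{0,x\}$, and change the local conditions at the primes dividing $D$ one at a time. At each step $x$ survives with probability about $5/8$. We must show that, conditional on its survival, the rest of the Selmer group is often trivial.

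Following Selmer ranks by a Markov chain is an idea of Swinnerton-Dyer \cite{SD} and Klagsbrun--Mazur--Rubin \cite{KMR}. Twists in which a given Selmer class survives are studied by Bartel--Morgan \cite{BM}, and the map $\eta_{E,D}$ is studied in twist families by Morgan--Paterson \cite{MP}. In all of these works the module $E[2]$ is fixed and the twisting primes grow. Here the primes are fixed and the curve grows, so the Chebotarev density theorem gives no information. We replace it by a variance estimate, which needs only the first moment of Bhargava--Shankar \cite{BS}. It shows that at each step the number of primes at which the chain misbehaves is bounded in terms of the number of earlier steps.

\subsection{Outline}
Section \ref{sec:local} collects the local results we need and relates $\rho$ to $\sigma$ and $\tau$. Section \ref{sec:BS} recalls the counting theorems, which we apply to $\tau$ in Section \ref{sec:tau}. In Section \ref{sec:base} we construct the initial set of curves, and in Section \ref{sec:chain} we twist them. The theorems above are proved in Section \ref{sec:proofs}.

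\subsection{Notation and Conventions}
Implied constants are absolute unless a dependence is indicated, and dimensions are over $\mathbb F_2$. We write $\omega(n)$ for the number of primes dividing $n$, and $\res_v$ for restriction to $H^1(\QQ_v,E[2])$. For $E:y^2=f(x)=x^3+Ax+B$ we put $\Delta=4A^3+27B^2$. For an odd prime $p\nmid\Delta$ we put $i_p(E)=\dim E(\QQ_p)[2]$. The assertion $i_p(E)=i$ always includes the condition $p\nmid\Delta$.

\section{Twisted Kummer Images}\label{sec:local}
\subsection{Local Theory}
For $d\in\QQ_v^\times/\QQ_v^{\times2}$, let $\cS_v^{(d)}\subseteq H^1(\QQ_v,E[2])$ be the image of the Kummer map $\delta_d$ on $E_d(\QQ_v)$. We omit $d$ when it is trivial. Each $\cS_v^{(d)}$ is its own orthogonal complement under the local Tate pairing, and for odd $p$ we have $\dim\cS_p^{(d)}=\dim E(\QQ_p)[2]$. Put
\[h_v(E,d)=\dim\cS_v/(\cS_v\cap\cS_v^{(d)}),\]
so that $h_v(E,d)=0$ if and only if $\cS_v=\cS_v^{(d)}$. By \cite[Proposition 7]{Kr}, the norms from $E(\QQ_v(\sqrt d))$ have index $2^{h_v(E,d)}$ in $E(\QQ_v)$.

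\begin{lemma}\label{lem:local}
Let $p$ be an odd prime in \textup{(1)--(4)}, and any prime in \textup{(5)}.
\begin{enumerate}
\item If $f$ is irreducible modulo $p$, then $\cS_p^{(d)}=0$ for all $d$. If $f$ has only one real root, then $\cS_\infty^{(d)}=0$ for all $d$.
\item If $p^2\nmid\Delta$ and $d$ is a unit, then $\cS_p^{(d)}=\cS_p$.
\item If $p\nmid\Delta$ and $d$ has odd valuation, then $\cS_p^{(d)}\cap\cS_p=0$.
\item If $i_p(E)=1$, then the two classes $d$ of odd valuation give the same $\cS_p^{(d)}$.
\item Let $E/\QQ_p$ be the Tate curve with parameter $q_E$, and let $d\ne1$. Then $h_p(E,d)$ is $0$ if the Hilbert symbol $(q_E,d)_p$ is $-1$, and is $1$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), we have $E(\QQ_p)[2]=0$ in the first case, and $E_d(\RR)$ is connected in the second. In (2) the reduction type is $I_0$ or $I_1$, so (2) and (3) are \cite[Lemmas 2.10 and 2.11]{MR}.

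For (4), let $P$ be the point of order $2$ in $E(\QQ_p)$, and let $\psi_d$ be the $\mathbb F_2$-valued character attached to $d$. Twisting multiplies the Galois action on $E[4]$ by $(-1)^{\psi_d}$, so $\delta_d(P)=\delta(P)+\psi_dP$. If $d$ has odd valuation then this class is ramified, so it spans the line $\cS_p^{(d)}$. The two classes obtained in this way differ by the unramified cocycle sending Frobenius to $P$. That is a coboundary, because Frobenius swaps the other two points of order $2$.

In (5), the cokernel of the norm is $\QQ_p^\times/q_E^\ZZ N(\QQ_p(\sqrt d)^\times)$.
\end{proof}

\subsection{Global Theory}
We will use Kramer's congruence (\cite{Kr}; see also \cite[\S2]{MR}), which states that for $E/\QQ$ and $d\in\QQ^\times$,
\begin{equation}\label{eq:parity}
\dim\Sel_2(E_d)\equiv\dim\Sel_2(E)+\sum_vh_v(E,d)\pmod2.
\end{equation}
The next lemma is well known; compare \cite{Kr} and \cite[\S6]{MP}.

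\begin{lemma}\label{lem:coker}
If $E(\QQ)[2]=0$, then $\eta_{E,D}$ is injective and its cokernel is isomorphic to $\delta(E(\QQ))\cap\delta_D(E_D(\QQ))$.
\end{lemma}
\begin{proof}
The cubic $f$ is irreducible, so $E(K)[2]=0$. Hence $\eta_{E,D}$ is injective, and so is $H^1(\QQ,E[2])\to H^1(K,E[2])$. It follows that $\delta(Q)=\delta_D(P)$ if and only if $Q+\varphi_D(P)\in2E(K)$.

Write $\bar R$ for the conjugate of $R\in E(K)$. As $2R=(R+\bar R)+(R-\bar R)$, the homomorphism $R\mapsto\delta(R+\bar R)$ takes values in the intersection. It is onto, since $Q+\varphi_D(P)=2R$ implies $R+\bar R=Q$. Its kernel is the image of $\eta_{E,D}$, since for $Q\in E(\QQ)$ we have $R+\bar R=2Q$ exactly when $R-Q\in\varphi_D(E_D(\QQ))$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{OA}}]\label{thm:converse}
If the $2^\infty$-Selmer group of an elliptic curve $E/\QQ$ has $\ZZ_2$-corank $1$, then $E(\QQ)$ has rank $1$.
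\end{theorem}

\begin{corollary}\label{cor:sandwich}
For fixed $D$ we have $\sigma_X(D)\le\rho_X(D)\le\tau_X(D)+o(1)$.
\end{corollary}
\begin{proof}
The second inequality follows from Lemma \ref{lem:coker} alone, since the curves with $E(\QQ)[2]\neq0$ have density $0$. Suppose that $E$ is counted by $\sigma_X(D)$. The Cassels--Tate pairing is alternating, so the $2^\infty$-Selmer groups of $E$ and $E_D$ have corank $1$. By Theorem \ref{thm:converse} both curves have rank $1$. Thus $\delta(E(\QQ))=\Sel_2(E)=\Sel_2(E_D)=\delta_D(E_D(\QQ))$, and $\eta_{E,D}$ has cokernel of order $2$.
\end{proof}

\section{Recalling the Moments of Selmer Groups}\label{sec:BS}
Let $\cE_p$ be the set of $(A,B)\in\ZZ_p^2\setminus(p^4\ZZ_p\times p^6\ZZ_p)$ with $\Delta\ne0$. A \emph{large family} is a subset $\cF\subseteq\cE$ defined by conditions $(A,B)\in\Sigma_p$ for all $p$, and possibly by the sign of $\Delta$. Here each $\Sigma_p$ is closed in $\cE_p$, has positive measure and has boundary of measure $0$, and all but finitely many $\Sigma_p$ contain every pair with $p^2\nmid\Delta$. By \cite[Theorem 3.17]{BS},
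\begin{equation}\label{eq:count}
\#\cF(X)\sim c_\infty X^{5/6}\prod_p\operatorname{vol}(\Sigma_p),
\end{equation}
where $c_\infty>0$ depends only on the sign condition.

\begin{theorem}[{\cite[Theorem 2.1]{BSS2}}]\label{thm:BSS}
Let $\cF$ be a large family and $S$ a finite set of odd primes. Suppose that $\#E(\QQ_p)[2]$ is constant on $\cF$ for each $p\in S$, and let $n$ be the product of these constants. Let $s(E)$ be the number of $y\in\Sel_2(E)$ with $\res_py=0$ for all $p\in S$. Then, as $X\to\infty$:
\begin{enumerate}
\item the mean of $s(E)$ over $\cF(X)$ is $1+2/n+o(1)$;
\item the mean of $s(E)^2$ over $\cF(X)$ is at most $1+6/n+8/n^2+o(1)$.
\end{enumerate}
\end{theorem}

This is the cited theorem for the Selmer structure which is strict at $S$ and soluble elsewhere; its total mass is $1/n$. Part (1) refines the count in \cite{BS}; see also \cite[\S5]{Pat}. Part (2) rests on \cite{BSS1}, and we use it only for the lower bounds in Theorem \ref{thm:tau}.

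For $p\ge5$, counting cubics modulo $p$ by factorisation type shows that the conditions $i_p(E)=0,1,2$ have measures
\begin{equation}\label{eq:types}
\frac{p^2-1}{3p^2},\qquad\frac{p-1}{2p},\qquad\frac{(p-1)(p-2)}{6p^2}.
\end{equation}
We write $(\pi_0,\pi_1,\pi_2)=(\frac13,\frac12,\frac16)$ for their limits.

\section{The Probability of Intersection}\label{sec:tau}
Let $s_D(E)=\#(\Sel_2(E)\cap\Sel_2(E_D))$. Paterson \cite[\S\S5--6]{Pat} proves that the mean of $s_D(E)-1$ over $\cE(X)$ tends to
\[\mu(D)=2\lambda_\infty\prod_p\lambda_p,\]
where $\lambda_p$ is the mean of $2^{-h_p(E,D)}$ over $\cE_p$, and $\lambda_\infty$ is $1$ for $D>0$ and $9/10$ for $D<0$. (We have cancelled a factor $2$ in his mass at $2$ against a factor $1/2$ in his mass at $\infty$.)

\begin{lemma}\label{lem:mu}
If $p\mid D$ then $\lambda_p=\frac58+\frac3{8p}+O(p^{-2})$. Moreover $\mu(D)\asymp\Lambda(D)$.
\end{lemma}
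\begin{proof}
We may assume that $p\ge5$. If $p\nmid\Delta$ then $h_p(E,D)=i_p(E)$ by Lemma \ref{lem:local}(3). By \eqref{eq:types}, these curves contribute $\frac58-\frac3{8p}+O(p^{-2})$ to $\lambda_p$. The curves with $p^2\mid\Delta$ contribute $O(p^{-2})$.

Suppose that $p$ exactly divides $\Delta$. Then $E$ is the twist of a Tate curve $E'$ by a unit $u$, whose square class depends only on $(A,B)$ modulo $p$, and $q_{E'}\equiv-\Delta$ modulo squares. By Lemma \ref{lem:local}(2) and (5), $h_p(E,D)=h_p(E',uD)$ is $0$ or $1$ according as $(-\Delta,uD)_p$ is $-1$ or $1$. There are $p-1$ nonzero classes $(A,B)$ modulo $p$ with $p\mid\Delta$, and on each of them $\Delta/p$ is equidistributed modulo $p$. Since $uD$ has odd valuation, the two signs are equally likely. These curves therefore contribute $\frac3{4p}+O(p^{-2})$, which proves the first claim.

For $p\nmid D$ we have $\lambda_p=1-O(p^{-2})$ by Lemma \ref{lem:local}(2). Since always $\frac18\le\lambda_p\le1$, the second claim follows.
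\end{proof}

\begin{proposition}\label{prop:tau}
We have $\mu(D)-O(2^{-\omega(D)})\le\liminf\tau_X(D)\le\limsup\tau_X(D)\le\mu(D)$.
\end{proposition}
\begin{proof}
If $s\geq1$ is a power of $2$, then
\[(s-1)-\tfrac13(s-1)(s-2)\le\one_{s>1}\le s-1.\]
So it suffices to bound the mean of $(s_D-1)(s_D-2)$. Partition $\cE$ into large families by specifying, for each prime $p\geq5$ dividing $D$, either the value of $i_p(E)$ or that $p\mid\Delta$. In one such family, let $S$ be the set of primes where $i_p(E)$ is specified. By Lemma \ref{lem:local}(3) we have $s_D(E)\le s(E)$, in the notation of Theorem \ref{thm:BSS}. By that theorem, the mean of $(s-1)(s-2)$ is at most $8\prod_{p\in S}4^{-i_p}+o(1)$. Summing over the families, the upper limit of the mean of $(s_D-1)(s_D-2)$ is at most
\[8\prod_{p\mid D,\ p\ge5}\Big(\frac13+\frac18+\frac1{96}+O\Big(\frac1p\Big)\Big)\ll2^{-\omega(D)},\]
because $\frac13+\frac18+\frac1{96}=\frac{15}{32}<\frac12$.
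\end{proof}

\section{Curves with Selmer Rank One}\label{sec:base}
For each $b\in\QQ_2^\times/\QQ_2^{\times2}$ we fix a nonempty compact open set $U_b\subseteq\cE_2$ on which $h_2(E,b)=0$. For $b=1$ any such set will do. For $b\ne1$, choose a Tate curve with $(q_E,b)_2=-1$ and take a small neighbourhood of a model for it in $\cE_2$. Nearby curves are Tate curves with nearby parameters \cite[V.5]{Sil}, so Lemma \ref{lem:local}(5) applies to them.

\begin{definition}\label{def:family}
Let $\cP$ be a finite set of odd primes containing $3$, let $\ell\equiv1\pmod8$ be a prime outside $\cP$, and let $b\in\QQ_2^\times/\QQ_2^{\times2}$. Let $\cF_0$ be the family of $E\in\cE$ such that
\begin{itemize}
\item $f$ has only one real root, and $(A,B)\in U_b$;
\item $f$ is irreducible modulo every $p\in\cP$, and $i_\ell(E)=1$;
\item $p^2\nmid\Delta$ for every odd prime $p$.
\end{itemize}
Let $\cF_1$ be the image of $\cF_0$ under the twist $(A,B)\mapsto(\ell^2A,\ell^3B)$. Put $\Sigma=\cP\cup\{2,\ell\}$.
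\end{definition}

Both families are large, and their curves have no rational $2$-torsion. In both, the local condition at $p\notin\Sigma$ is just $p^2\nmid\Delta$.

\begin{lemma}\label{lem:agree}
Let $E\in\cF_0\cup\cF_1$. Let $d$ be a squarefree integer, prime to $\ell$, whose class at $2$ is $1$ or $b$. Then $\cS_v^{(d)}=\cS_v$ for every place $v$, except possibly the primes outside $\Sigma$ which divide $d$.
\end{lemma}
\begin{proof}
At $\infty$ and at $\cP$ use Lemma \ref{lem:local}(1). At $2$ use the definition of $U_b$ and the fact that $\ell$ is a $2$-adic square. At $\ell$ use Lemma \ref{lem:local}(2) for $\cF_0$ and Lemma \ref{lem:local}(4) for $\cF_1$. At the remaining primes not dividing $d$ use Lemma \ref{lem:local}(2).
\end{proof}

We now combine a parity-reversing twist with the first moment, as is done in \cite{BS3}.

\begin{proposition}\label{prop:base}
For all large $X$, one of the sets $\cF_0(X/\ell^6)$ and $\cF_1(X)$ has a subset $\cG$, containing at least one fifth of its elements, on which $\Sel_2(E)\cong\ZZ/2\ZZ$. In particular $\cG\subseteq\cE(X)$ and
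\[\#\cG\gg3^{-\#\cP}\ell^{-5}\#\cE(X).\]
\end{proposition}
\begin{proof}
Twisting by $\ell$ is a bijection between the two sets. For $E\in\cF_0$ we have $h_\ell(E,\ell)=1$ by Lemma \ref{lem:local}(3). All other $h_v(E,\ell)$ vanish, by Lemma \ref{lem:local}(2) and because $\ell$ is a square at $2$ and $\infty$. By \eqref{eq:parity}, in one of the two sets a proportion $\alpha\ge\frac12$ of the curves have odd $2$-Selmer rank. Let $\beta$ be the proportion of that set with $2$-Selmer rank $1$. Theorem \ref{thm:BSS}(1) with $S=\emptyset$ gives
\[3+o(1)\ge(1-\alpha)+2\beta+8(\alpha-\beta),\]
so $\beta\ge\frac14-o(1)$. The last claim follows from \eqref{eq:count} and \eqref{eq:types}.
\end{proof}

\section{Twisting One Prime at a Time}\label{sec:chain}
We keep the notation of Definition \ref{def:family}. It is important that the implied constants below do not depend on $\cP$, $\ell$ or $b$.

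\subsection{Local Twists}
As in \cite{KMR}, we work with local conditions which need not come from a global twist.

\begin{definition}
A \emph{local twist} of length $j\geq0$ is a sequence $u=((q_1,d_1),\dots,(q_j,d_j))$, where the $q_a$ are distinct primes outside $\Sigma$ and $d_a\in\QQ_{q_a}^\times/\QQ_{q_a}^{\times2}$ has odd valuation. We put $\Sigma_u=\Sigma\cup\{q_1,\dots,q_j\}$. We write $\Sel_u(E)\subseteq H^1(\QQ,E[2])$ for the Selmer group with local conditions $\cS_{q_a}^{(d_a)}$ at each $q_a$ and $\cS_v$ at all other places. An \emph{extension of $u$ at $q$} is a local twist obtained by appending a pair $(q,d)$.
\end{definition}

The following is a form of \cite[Proposition 3.3]{MR}.

\begin{lemma}\label{lem:step}
Let $u'$ be an extension of $u$ at a prime $q\nmid\Delta$, and put $e_q=\dim\res_q\Sel_u(E)$. Then
\[\dim\Sel_{u'}(E)\le\dim\Sel_u(E)+i_q(E)-2e_q.\]
\end{lemma}
\begin{proof}
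The two groups satisfy the same self-orthogonal conditions away from $q$. By reciprocity, $\res_q\Sel_u(E)+\res_q\Sel_{u'}(E)$ is isotropic in $H^1(\QQ_q,E[2])$, so it has dimension at most $i_q(E)$. The sum is direct by Lemma \ref{lem:local}(3), so $\dim\res_q\Sel_{u'}(E)\le i_q(E)-e_q$. Finally, $\res_q$ has the same kernel on both groups.
\end{proof}

\subsection{A Variance Estimate}
Fix a local twist $u$ and a set $Q$ of $N$ primes outside $\Sigma_u$. For $y\in\Sel_u(E)$ and $i\in\{0,1,2\}$, put
\[F_i(E,y)=\frac1N\#\{q\in Q:i_q(E)=i,\ \res_qy=0\}.\]
Let $\theta(E)\in[0,1]$ be the largest of the numbers
\[|F_i(E,0)-\pi_i|\quad\text{and}\quad|F_i(E,y)-2^{-i}\pi_i|\qquad(i\in\{0,1,2\},\ 0\ne y\in\Sel_u(E)).\]

\begin{lemma}\label{lem:variance}
For $\cF\in\{\cF_0,\cF_1\}$ we have
\[\limsup_{X\to\infty}\frac1{\#\cF(X)}\sum_{E\in\cF(X)}\theta(E)\ll N^{-1/2},\]
with an implied constant independent of $u$ and $Q$.
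\end{lemma}
\begin{proof}
By Dirichlet's theorem there are infinitely many primes $p_1,p_2,\dots$ outside $\Sigma_u\cup Q$ such that $t_n=p_nq_1\cdots q_j$ is $1$ modulo $8$ and has class $d_a$ at each $q_a$. Let $\cF^{(n)}\subseteq\cF$ be the large family on which $f$ is reducible modulo $p_1,\dots,p_{n-1}$ and irreducible modulo $p_n$. These families are disjoint, and their relative densities in $\cF$ sum to $1$. Since $\theta\le1$, it suffices to prove the bound on each $\cF^{(n)}$, with a constant independent of $n$.

For $E\in\cF^{(n)}$ we have $\Sel_u(E)=\Sel_2(E_{t_n})$, by Lemma \ref{lem:agree} together with Lemma \ref{lem:local}(1) at $p_n$. As $p^2\nmid\Delta$ for $p\mid t_n$, the twist $(A,B)\mapsto(t_n^2A,t_n^3B)$ maps large subfamilies of $\cF^{(n)}$ onto large families in $\cE$. It multiplies heights by $t_n^6$ and preserves the groups $E(\QQ_q)[2]$. Hence Theorem \ref{thm:BSS}(1) holds on these subfamilies with $\Sel_u$ in place of $\Sel_2$.

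Fix $i$. For $q\in Q$ let $a_q$ be $2^{-i}$ times the relative density of the condition $i_q(E)=i$, so that $a_q=2^{-i}\pi_i+O(1/q)$. For $S\subseteq Q$, apply \eqref{eq:count} and Theorem \ref{thm:BSS}(1) to the subfamily where $i_q(E)=i$ for all $q\in S$. We find that the mean over $\cF^{(n)}(X)$ of
\[\#\{0\ne y\in\Sel_u(E):i_q(E)=i\text{ and }\res_qy=0\text{ for all }q\in S\}\]
tends to $2\prod_{q\in S}a_q$. Using this for $\#S\le2$, the mean of $\sum_{y\ne0}(F_i(E,y)-2^{-i}\pi_i)^2$ tends to
\[2\Big(\frac1N\sum_{q\in Q}a_q-2^{-i}\pi_i\Big)^2+\frac2{N^2}\sum_{q\in Q}a_q(1-a_q)\ll\frac1N,\]
since $\sum_{q\in Q}1/q\ll N^{1/2}$. The same computation, using only \eqref{eq:count}, bounds the mean of $(F_i(E,0)-\pi_i)^2$. So the mean of $\theta^2$ is $O(1/N)$ in the limit, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The Transition Inequality}
Let $X$ be large and let $\cG$ be as in Proposition \ref{prop:base}. For $E\in\cG$ write $\Sel_2(E)=\{0,x_E\}$. Let $u$ have length $j$. We say that $E$ \emph{survives} $u$ if $q_a\nmid\Delta$ and $\res_{q_a}x_E=0$ for $1\le a\le j$. In that case $x_E\in\Sel_u(E)$, and we put
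\[r_u(E)=\dim\Sel_u(E)-1.\]
By Lemma \ref{lem:step} we have $0\le r_u(E)\le2j$. For $\phi:\ZZ\to\RR$, define
\[m_u(\phi)=\Big(\frac85\Big)^j\frac1{\#\cG}\sum_{\substack{E\in\cG\\E\text{ survives }u}}\phi(r_u(E)),\]
and for $r\ge0$ define
\[\sT\phi(r)=\frac{2(1-2^{-r})}5\phi(r-1)+\Big(\frac35-\frac{2^{1-r}}{15}\Big)\phi(r)+\frac{2^{1-r}}5\phi(r+1)+\frac{2^{1-r}}{15}\phi(r+2).\]
We use four non-increasing \emph{test functions}, namely $1$, $5-2^r$, $\one_{r\le1}$ and $\one_{r\le0}$. Direct calculation shows that for $r\ge0$,
\begin{equation}\label{eq:T}
\sT1=1,\qquad\sT(5-2^r)=\tfrac45(5-2^r),\qquad\sT\one_{r\le1}\ge\tfrac15\one_{r\le2},\qquad\sT\one_{r\le0}\ge\tfrac15\one_{r\le1}.
\end{equation}

\begin{definition}
A prime $q\notin\Sigma_u$ is \emph{exceptional} for $u$ if, for some extension $u'$ of $u$ at $q$ and some test function $\phi$,
\[m_{u'}(\phi)<m_u(\sT\phi)-2^{-j}/2000.\]
\end{definition}

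This notion depends on $X$, through $\cG$.

\begin{proposition}\label{prop:few}
Let $u$ have length $j$, and let $Y\ge2$. If $X$ is large enough in terms of $\cP$, $\ell$, $u$ and $Y$, then the number of primes $q\le Y$ which are exceptional for $u$ is $O(200^j)$.
\end{proposition}
\begin{proof}
Let $\phi$ be a test function and $Q$ a set of $N$ primes outside $\Sigma_u$. For each $q\in Q$ choose any extension $u_q$ of $u$ at $q$.

Fix $E\in\cG$ which survives $u$, and write $r=r_u(E)$ and $\theta=\theta(E)$. The proportion of $q\in Q$ such that $i_q(E)=i$ and $E$ survives $u_q$ is $F_i(E,x_E)$. For $i=0,1,2$ it is within $\theta$ of $\frac13,\frac14,\frac1{24}$ respectively.

For $i=1,2$, let $z_i$ be the proportion of $q\in Q$ with $i_q(E)=i$ and $e_q=0$, where $e_q$ is as in Lemma \ref{lem:step}. The curve $E$ survives $u_q$ for all such $q$. Averaging $F_i(E,y)$ over the $2^{r+1}$ elements $y\in\Sel_u(E)$ gives
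\[\frac1N\sum_{q\in Q,\ i_q(E)=i}2^{-e_q}=\pi_i\big(2^{-i}+(1-2^{-i})2^{-r-1}\big)+O(\theta).\]
As $e_q\le i$, the left side is at least $2^{-i}F_i(E,0)+(1-2^{-i})z_i$. Hence
\begin{equation}\label{eq:z}
z_i\le\pi_i2^{-r-1}+O(\theta).
\end{equation}

Suppose that $E$ survives $u_q$. By Lemma \ref{lem:step}, $r_{u_q}(E)$ is at most $r-1$, $r+1$ or $r+2$ when $(i_q(E),e_q)$ is $(1,1)$, $(1,0)$ or $(2,0)$ respectively, and is at most $r$ otherwise. The function $\phi$ is non-increasing, and is $O(4^j)$ on $[-1,2j+2]$. Therefore
\begin{align*}
\frac1N\sum_{\substack{q\in Q\\E\text{ survives }u_q}}\phi(r_{u_q}(E))
&\ge\tfrac38\phi(r)+\tfrac14\phi(r-1)-z_1\big(\phi(r-1)-\phi(r+1)\big)\\
&\qquad-z_2\big(\phi(r)-\phi(r+2)\big)-O(4^j\theta)\\
&\ge\tfrac58\sT\phi(r)-O(4^j\theta),
\end{align*}
where the last step uses \eqref{eq:z}.

Now sum over the $E\in\cG$ which survive $u$. Since $\cG$ makes up at least a fifth of $\cF_0(X/\ell^6)$ or $\cF_1(X)$, Lemma \ref{lem:variance} gives, for large $X$,
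\[\frac1N\sum_{q\in Q}m_{u_q}(\phi)\ge m_u(\sT\phi)-O\big((32/5)^jN^{-1/2}\big).\]
There are only finitely many sets $Q$ of primes up to $Y$, so for large $X$ this holds for all of them at once. Take $N=C_0\cdot200^j$ with $C_0$ a large absolute integer. As $200>(64/5)^2$, the error is then less than $2^{-j}/2000$. So there cannot be $N$ primes up to $Y$ which are all exceptional on account of the same $\phi$, and there are fewer than $4N$ exceptional primes up to $Y$ in total.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $u=((q_1,d_1),\dots,(q_k,d_k))$ be a local twist, and let $u_j$ consist of its first $j$ terms. Suppose that $q_{j+1}$ is not exceptional for $u_j$, for each $0\le j<k$. Then $\Sel_u(E)=\Sel_2(E)$ for at least $\frac1{100}(5/8)^k\#\cG$ curves $E\in\cG$.
\end{proposition}
\begin{proof}
Write $m_j=m_{u_j}$ and $\kappa=\sum_{j\ge0}2^{-j}/2000=1/1000$. We have $m_0(\phi)=\phi(0)$. The two identities in \eqref{eq:T} give, for all $j\le k$,
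\[m_j(1)\ge1-\kappa,\qquad m_j(5-2^r)\ge-\kappa.\]
Since $7\cdot\one_{r\le2}\ge3+(5-2^r)$ for $r\ge0$, we obtain $m_j(\one_{r\le2})\ge(3-4\kappa)/7>\frac25$. The two inequalities in \eqref{eq:T} now give in turn
\[m_j(\one_{r\le1})\ge\tfrac2{25}-\kappa,\qquad m_j(\one_{r\le0})\ge\tfrac15\big(\tfrac2{25}-\kappa\big)-\kappa>\tfrac1{100}\]
for all $j\le k$, the case $j=0$ being trivial. Finally, if $E$ survives $u$ and $r_u(E)=0$, then $\Sel_u(E)=\{0,x_E\}$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}
\subsection{Counting Exceptional Twists}
Let $M\ge3$. Take $\cP$ to be the set of odd primes up to $M$, and $\ell$ to be the least prime above $M$ with $\ell\equiv1\pmod 8$. Fix $Y\ge2$. Let $X$ be so large that Propositions \ref{prop:base} and \ref{prop:few} apply to all eight classes $b$ and all local twists supported on primes up to $Y$.

Let $n=q_1\cdots q_j$, where $j\geq0$ and $M<q_1<\dots<q_j\le Y$ are primes other than $\ell$. Let $\Exc(n)$ be the set of primes up to $Y$ which are exceptional for $((q_1,d_1),\dots,(q_j,d_j))$ for some choice of $b,d_1,\dots,d_j$. There are $8\cdot2^j$ choices, so
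\begin{equation}\label{eq:exc}
\#\Exc(n)\ll400^{\omega(n)}.
\end{equation}

Let $|D|\le Y$, and let $q_1<\dots<q_k$ be the prime divisors of $D$ above $M$. Call $D$ \emph{bad} if $\ell\mid D$, or if $q_{j+1}\in\Exc(q_1\cdots q_j)$ for some $0\le j<k$.

\begin{lemma}\label{lem:good}
There is a constant $c(M)>0$ such that $\sigma_X(D)\ge c(M)(5/8)^{\omega(D)}$ whenever $|D|\le Y$ and $D$ is not bad.
\end{lemma}
\begin{proof}
Let $b$ and $d_a$ be the classes of $D$ at $2$ and $q_a$, and let $u=((q_a,d_a))_{a\le k}$. By Lemma \ref{lem:agree}, $\Sel_u(E)=\Sel_2(E_D)$ for $E\in\cG$. Now apply Propositions \ref{prop:chain} and \ref{prop:base}, noting that $k\le\omega(D)$.
\end{proof}

For $z\in\{1,\frac58\}$ and $y\ge1$, the Selberg--Delange method \cite[Chapters II.5--II.6]{Ten} gives
\begin{equation}\label{eq:SD}
\sum_{|D|\le y}z^{\omega(D)}\asymp y(\log2y)^{z-1},\qquad\sum_{|D|\le y}\Lambda(D)\ll y(\log2y)^{-3/8},
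\end{equation}
where the sums are over squarefree $D$, with or without $D=1$.

\begin{lemma}\label{lem:bad}
For $z\in\{1,\frac58\}$ we have $\sum_{D\textup{ bad}}z^{\omega(D)}\ll M^{-1/2}\,Y(\log Y)^{z-1}$.
\end{lemma}
\begin{proof}
Put $W=Y(\log Y)^{z-1}$. For $1\le t\le Y$ we have $\log Y\ll\log(2Y/t)\log2t$. So by \eqref{eq:SD}, the multiples of $t$ contribute $O(W(\log2t)/t)$ to the sum. In particular the multiples of $\ell$ contribute $O(W(\log M)/M)$.

Every other bad $D$ is divisible by some $nq$ with $q\in\Exc(n)$ and $q>p(n)$. Here $p(n)$ is the largest prime factor of $n$, with the convention $p(1)=M$. We have $\log2nq\ll2^{\omega(n)}\log q$. By \eqref{eq:exc}, these $D$ contribute
\[\ll W\sum_n\frac{800^{\omega(n)}\log p(n)}{n\,p(n)}\ll W\Big(\frac{\log M}M+\sum_{p>M}\frac{\log p}{p^2}\prod_{p'<p}\Big(1+\frac{800}{p'}\Big)\Big).\]
The product over primes $p'$ is $O((\log p)^{800})$, so this is $O(WM^{-1/2})$.
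\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorems \ref{thm:all}, \ref{thm:main} and \ref{thm:sigma}]
Clearly $\sigma_X(D)\le\tau_X(D)$. By Corollary \ref{cor:sandwich}, it therefore suffices to prove the lower bounds for $\sigma$ and the upper bounds for $\tau$. For Theorem \ref{thm:sigma} that corollary is not needed.

\emph{Upper bounds.} Lemma \ref{lem:mu} and Proposition \ref{prop:tau} give $\limsup\tau_X(D)\ll\Lambda(D)$, as required for Theorem \ref{thm:all}. This implies the upper bound in Theorem \ref{thm:main}(1) by Markov's inequality, as $\prod_{p\mid D}(1+\frac3{5p})$ has bounded mean. It implies the one in (2) by \eqref{eq:SD}. For (3), let $N_k(Y)$ count the squarefree integers of absolute value at most $Y$ with $k$ prime factors. Landau's theorem gives $N_{k-1}(Y)=o(N_k(Y))$. So $100\%$ of the $D$ with $\omega(D)=k$ have no prime factor up to $k$, and for these $\Lambda(D)\ll(5/8)^k$.

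\emph{The lower bound in Theorem \ref{thm:all}.} In Definition \ref{def:family}, let $\cP$ consist of $3$ and the odd primes dividing $D$. Let $b$ be the class of $D$ at $2$, and let $\ell$ be the least prime $\equiv1\pmod8$ not dividing $D$. Then $\ell\ll(\omega(D)+2)\log(\omega(D)+2)$, so $\ell^5\ll(\omega(D)+1)^6$. By Lemma \ref{lem:agree}, every curve in $\cG$ is counted by $\sigma_X(D)$, and Proposition \ref{prop:base} gives the bound.

\emph{The lower bounds in Theorem \ref{thm:main}.} For (1), use Lemma \ref{lem:bad} with $z=1$ to choose $M=M(\epsilon)$ so that at most $\epsilon Y/2$ of the $D$ are bad, and apply Lemma \ref{lem:good}. To pass to the upper limit, suppose that $|D|\le Y$ and $\limsup\sigma_X(D)<c(M)(5/8)^{\omega(D)}$. Then $D$ is bad for every large $X$. So all such $D$ are bad for a single $X$, and our bound for the number of bad $D$ applies to them.

For (2), use Lemma \ref{lem:bad} with $z=\frac58$ and \eqref{eq:SD} to choose an absolute constant $M$ for which the bad $D$ contribute at most half of $\sum_{|D|\le Y}(5/8)^{\omega(D)}$. Then sum Lemma \ref{lem:good} over the remaining $D$.

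For (3), take $M=3$. From a bad $D$ with $\omega(D)=k$, remove the prime $\ell$ or $q_{j+1}$ which makes it bad. By \eqref{eq:exc}, each resulting integer comes from $O_k(1)$ values of $D$. So the number of such $D$ is $O_k(N_{k-1}(Y))=o(N_k(Y))$, and we pass to the upper limit as in (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
By Lemma \ref{lem:mu} we have $\mu(D)\asymp\Lambda(D)$, and hence $2^{-\omega(D)}\ll(4/5)^{\omega(D)}\mu(D)$. The displayed inequalities now follow from Proposition \ref{prop:tau}. They give $\liminf\tau_X(D)\gg\Lambda(D)$ once $\omega(D)$ exceeds an absolute constant. For the remaining $D$, Theorem \ref{thm:sigma} gives $\liminf\tau_X(D)\ge\liminf\sigma_X(D)\gg1\ge\Lambda(D)$.
\end{proof}

\end{document}
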